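\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{fact}{Fact}[section]
\newcommand{\opt}{\textsf{OPT}}
\newcommand{\ry}{\textsf{Restart the Younger}}

\title{Online Makespan Minimization: Restart the Younger Job}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Jobs arrive over time and must be scheduled on identical machines so as to minimize the makespan. On two machines, the optimal deterministic competitive ratio is $(5-\sqrt5)/2\approx1.382$ (Noga and Seiden, TCS 2001). If jobs may be killed and restarted, Huang, Kang, Tang, Wu and Zhang (APPROX 2018) obtain $1.38$, and they prove a lower bound of $\sqrt{1.5}\approx1.225$. This leaves open whether restart gives more than a marginal advantage.

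We show that it does. A simple rule, which only ever kills the more recently started of the two running jobs, is $(1+\sqrt{17})/4\approx1.281$-competitive. This removes almost two thirds of the gap. The ratio is exactly optimal among deterministic algorithms that kill only that job. For $m$ machines we give a $(\frac32-\frac1{10m-4})$-competitive algorithm with restart, which improves the published bounds for $3\le m\le2000$.
\end{abstract}

\section{Introduction}

There are $m$ identical machines. Job $j$ arrives at its release time $r_j$, and its size $p_j>0$ is revealed at that time. A job that has arrived and is neither running nor complete is \emph{pending}. The goal is to minimize the makespan, the time at which the last job completes. An online algorithm is $\rho$-competitive if its makespan is always at most $\rho$ times the offline optimum $\opt$. All algorithms in this paper are deterministic.

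The LPT rule starts a largest pending job whenever a machine is free. Chen and Vestjens~\cite{CV97} proved that it is $1.5$-competitive, and that no algorithm beats $(5-\sqrt5)/2\approx1.382$ on two machines. Noga and Seiden~\cite{NS01} matched this lower bound. They asked what happens with \emph{restart}, where a running job may be killed, losing all its progress, and run again later.

Huang et al.~\cite{HKTWZ18} showed that restart helps. They obtained the ratio $1.38$ for two machines and $1.5-\frac1{20000}$ for any number of machines. They also proved a lower bound of $\sqrt{1.5}\approx1.225$ on two machines. So the advantage of restart on two machines was known only to lie between $0.002$ and $0.158$. We show that it exceeds $0.1$.

\paragraph{Our Replacement Rule.}
Of two running jobs, the one started first is the \emph{older} and the other is the \emph{younger}. The algorithm of~\cite{HKTWZ18} kills the smallest running job. Ours kills the younger one, even when it is the larger of the two. It does so only if letting the new job wait looks too expensive and the replacement improves on waiting. Put
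\[
\gamma=\frac{\sqrt{17}-3}{4}\approx0.2808,\qquad \rho=1+\gamma=\frac{1+\sqrt{17}}4 .
\]

\paragraph{\ry.}
Follow LPT, with one exception. Suppose that job $j$ arrives while both machines are busy. Let $o$ be the older and $v$ the younger running job. Let their current runs start at $s_o,s_v$ and be due to end at $c_o,c_v$. Put
\[
L=\max\{r_j+p_j,\ 2\min\{p_o,p_v\}\}.
\]
Then $j$ \emph{replaces} $v$, meaning that $v$ is killed and $j$ starts on its machine, if
\begin{itemize}
\item[(R1)] $p_j>p_v$, and no pending job is larger than $j$;
\item[(R2)] $\min\{c_o,c_v\}+p_j>\rho L$;
\item[(R3)] $c_o<s_v+p_j$.
\end{itemize}
When $p_j>p_v$ we have $L\le\opt$, because two of $o,v,j$ share a machine in any schedule. Conditions (R1) and (R3) give $c_o+p_v<\min\{c_o,c_v\}+p_j$. So rerunning $v$ after $o$ is better than making $j$ wait.

\begin{theorem}\label{thm:two}
On two machines, \ry\ is $\frac{1+\sqrt{17}}4$-competitive.
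\end{theorem}

Call an algorithm a \emph{second-restart algorithm} if it kills a job only when both machines are busy and that job is the younger one. Such an algorithm may leave machines idle and may start jobs in any order. Fu et al.~\cite{FCNY10} introduced this restriction for parallel-batching machines. Under it, our ratio is the exact answer.

\begin{theorem}\label{thm:lower}
No second-restart algorithm on two machines has competitive ratio below $\frac{1+\sqrt{17}}4$.
\end{theorem}

A different replacement rule gives a bound for every $m$. This rule computes the optimum of the jobs seen so far, so we do not claim that it runs in polynomial time.

\begin{theorem}\label{thm:many}
For every $m\ge2$ there is a $(\frac32-\frac1{10m-4})$-competitive algorithm with restart.
\end{theorem}

These results fall short of settling the problem. With unrestricted restart, the optimal two-machine ratio lies in $[1.2247,\,1.2808]$, and we do not determine it. For $m\ge3$ we do not beat the known lower bounds for algorithms without restart. For $m>2000$, Theorem~\ref{thm:many} does not improve on~\cite{HKTWZ18}.

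\paragraph{Our Techniques.}
We take from~\cite{NS01,HKTWZ18} the use of a minimum counter-example. We take from~\cite{HKTWZ18} the division into efficiency and bin-packing arguments, and the \emph{leftover}, which is the amount of work by which the algorithm trails the optimum.

For two machines, the Leftover Lemma of~\cite{HKTWZ18} bounds the leftover at time $t$ by $t/2$ plus all the work wasted by kills. Our main tool, the Balance Lemma, removes the second term. Under our rule, kills are grouped into \emph{episodes}. An episode wastes a single interval on a single machine, and it is followed by a longer interval in which nothing is lost. As a result, the leftover is at most $t/2$ whenever a machine is idle or an episode begins.

It then suffices to study one episode, the last one before the algorithm fails. An efficiency argument shows that very little time before this episode was free of loss. A bin-packing argument on four jobs shows that some job waited too long for that to be true.

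\paragraph{Other Work.}
For general $m$ without restart, Chen and Vestjens~\cite{CV97} proved a lower bound of $1.3473$, which Li and Zhang~\cite{LZ16} raised to $1.3596$. Wang, Ying and Zhang~\cite{WYZ23} obtained, without restart, the ratio $1.482$ for $m=3$ and $1.5-1/O(m^2)$ in general. For $m=3$, Theorem~\ref{thm:many} gives $19/13\approx1.462$.

The algorithm of~\cite{NS01} keeps the second machine idle for a while after a job starts. Our rule can be seen as running a job on that machine in the meantime, and giving it up if necessary. Lee~\cite{Lee91} proved the bound $\frac32-\frac1{2m}$ for offline LPT on machines that become available at different times. His type of example also limits the algorithm of Theorem~\ref{thm:many}.

\paragraph{Organization.}
Section~\ref{sec:prelim} fixes notation and Section~\ref{sec:balance} proves the Balance Lemma. Theorems~\ref{thm:two}, \ref{thm:many} and~\ref{thm:lower} are proved in Sections~\ref{sec:two}, \ref{sec:many} and~\ref{sec:lower}.

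\section{Preliminaries}\label{sec:prelim}

In the upper bound proofs we scale so that $\opt=1$. We fix an optimal schedule in which each machine runs its jobs in order of arrival.

The \emph{events} are arrivals and completions. Simultaneous events are handled one at a time, completions first. Words such as ``before'' and ``older'' refer to this order, and a \emph{moment} is a point in this order together with its time.

A \emph{run} is an uninterrupted period of processing of a job. It is \emph{useful} if it completes the job and \emph{wasted} otherwise. Unless we say otherwise, $s_j$ and $c_j$ denote the start and the end of the useful run of $j$. A run begins either by a replacement or by an \emph{LPT start}, in which a largest pending job goes to a free machine.

\paragraph{Leftover.}
Let $\Delta(t)$ be the work that the optimal schedule does in $[0,t]$, minus the useful work that the algorithm does in $[0,t]$. If this difference is negative, let $\Delta(t)=0$. For $t\le1$,
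\begin{equation}\label{eq:after}
\text{the algorithm does at most $m(1-t)+\Delta(t)$ useful work after time $t$.}
\end{equation}
Our algorithms leave a machine idle only when no job is pending. In particular, $\Delta(t)=0$ when all machines are idle.

\section{Bounding Leftover: Episodes and Idle Time}\label{sec:balance}

In this section and the next, $m=2$ and the algorithm is \ry. We use
\begin{equation}\label{eq:gamma}
2\gamma^2+3\gamma=1,\qquad \rho^2=1+\frac\rho2,\qquad \frac{2\gamma}{1+2\gamma}=\frac{1-\gamma}2,\qquad \gamma>\frac14 .
\end{equation}
The next fact follows directly from the rule.

\begin{fact}\label{fact:basic}
A job that starts a run is at least as large as every job left pending. A run that is at some moment the only run, or the older of two, is useful.
\end{fact}

Call an interval \emph{full} if both machines do useful work throughout it. Put
\[
\sigma(t)=t-\Delta(t).
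\]
Whenever some machine is busy, at least one does useful work. So $\Delta$ grows at rate at most $1$, and it does not grow in a full interval. This gives the following.

\begin{fact}\label{fact:sigma}
The function $\sigma$ is nonnegative and nondecreasing, and $\sigma(t)$ is at least the length of any full interval in $[0,t]$.
\end{fact}

\paragraph{Episodes.}
An \emph{episode} is a maximal sequence of replacements that have the same older job $o$. By (R3), the run of a replacer is due to end after $c_o$. So the replacer is either killed in the same episode, or it outlasts $o$ and is never killed.

It follows that the first killed run of an episode begins with an LPT start, at some time $s\ge s_o$. We call $s$ the \emph{start} of the episode. Every later killed run is that of the previous replacer.

Let the last replacement of the episode take place at time $x$. Let $j$ be its replacer, $v$ the job it kills, and $L$ its value in the rule. Put $W=x-s$. The wasted runs of the episode fill exactly the interval $[s,x]$ on one machine. After the one at $s$, the next LPT start comes no earlier than the completion of $o$.

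\begin{lemma}[Episodes]\label{lem:episode}
Every episode satisfies the following.
\begin{itemize}
\item[(a)] $s+p_j>c_o$.
\item[(b)] $c_o+p_j>\rho L$ and $s+p_v+p_j>\rho L$.
\item[(c)] Each of $c_o-x$, $p_o-W$ and $p_v-W$ is larger than $\gamma L$.
\item[(d)] The interval $[x,c_o]$ is full and is longer than $W$.
\end{itemize}
\end{lemma}
\begin{proof}
Let $j_1$ be the first replacer. By (R3), $c_o<s+p_{j_1}$. The replacers increase in size, so (a) follows.

The first part of (b) follows from (R2). So does the second part, if the episode has only one replacement. Otherwise $p_v\ge p_{j_1}$, so $s+p_v>c_o$, and the second part follows from the first.

Subtracting $x+p_j\le L$ from the inequalities in (b) gives $c_o-x>\gamma L$ and $p_v-W>\gamma L$. Also $p_o-W\ge c_o-x$, because $s_o\le s$. This proves (c).

During $[x,c_o]$ the machines carry the useful runs of $o$ and $j$. By (c), $L\ge2\min\{p_o,p_v\}>2W+2\gamma L$. Hence $W<(\frac12-\gamma)L<\gamma L<c_o-x$, which proves (d).
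\end{proof}

\begin{lemma}[Balance Lemma]\label{lem:balance}
If a machine is idle at time $t$, or $t$ is the start of an episode, then $\Delta(t)\le t/2$.
\end{lemma}
\begin{proof}
Suppose first that a machine is idle at time $t$. We show that $\sigma(t)\ge\Delta(t)$. We may assume that exactly one job $k$ is running. Its run is useful, and all other jobs that have arrived are complete. Hence
\[
\Delta(t)\le\min\{s_k-r_k,\ p_k\}.
\]
We may therefore assume $s_k>r_k$. By Fact~\ref{fact:sigma}, it is enough to find a full interval in $[0,t]$ of length at least $s_k-r_k$ or at least $p_k$. Note that the run on the other machine at $s_k$, if there is one, is older than that of $k$ and so is useful.

If no replacement occurs between the arrival of $k$ and $s_k$, then $k$ is pending throughout $[r_k,s_k]$, and this interval is full.

Otherwise, consider the last such replacement, made by a job $j$ at time $x$. Job $k$ is pending right after it, so $p_j\ge p_k$. Job $j$ is not killed before $s_k$, and so it is never killed. It completes by time $t$, since only $k$ is running then. The interval $[x,s_k]$ is full. From $s_k$ until $j$ completes, the machines carry the useful runs of $j$ and $k$. So $[x,x+p_j]$ is full, as required.

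Now let $t$ be the start of an episode. Let $t_0\le t$ be the last time at which a machine is idle; time $0$ qualifies. We have shown that $2\Delta(t_0)\le t_0$. The interval $[t_0,t]$ is full, apart from the wasted intervals of earlier episodes. Each of these increases $\Delta$ by at most its length. By Lemma~\ref{lem:episode}(d), it is followed by a longer full interval before the next episode starts. Hence $2(\Delta(t)-\Delta(t_0))\le t-t_0$.
\end{proof}

\section{Reaching $\frac{1+\sqrt{17}}4$ on Two Machines}\label{sec:two}

Suppose that Theorem~\ref{thm:two} is false. Take a counter-example with the fewest jobs, and let $n$ be a job with $c_n>\rho$.

\subsection{Structural Properties}

Since $r_n+p_n\le1$, the useful run of $n$ does not begin at its arrival. It therefore begins at a completion. Let $a$ be the older and $b$ the younger of the jobs running just before this completion. Both runs are useful, and
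\begin{equation}\label{eq:late}
c_a+p_n>\rho,\qquad c_b+p_n>\rho .
\end{equation}

If the run of $b$ began with an LPT start, put $\ell=s_b$. Otherwise $b$ is the last replacer of an episode. The older job of this episode is $a$, since every run started after the episode is younger than $b$. In that case let $\ell$ be the start of the episode.

In both cases there is an LPT start at time $\ell$ on the machine of $b$, while the other machine carries the useful run of $a$. We call this start the \emph{pivot}. Put
\[
q=\min\{p_b,p_n\},\qquad p=\min\{p_a,q\},\qquad E=c_a+\ell+p_b+p_n .
\]
Three jobs have size at least $p$, so $p\le\frac12$.

\begin{lemma}[Three Late Jobs]\label{lem:three}
We have $c_a+q>\rho$, \ $\ell+p_b+p_n>\rho$, and $E>2\rho-p$.
\end{lemma}
\begin{proof}
By \eqref{eq:late}, the first inequality needs proof only when $p_b<p_n$. In that case $n$ was not pending right after $b$ started, by Fact~\ref{fact:basic}. No run starts between those of $b$ and $n$. So $n$ arrived while $a$ and $b$ were running, and it did not replace $b$.

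Condition (R1) held at that arrival, since a larger pending job would have been started at $s_n$ instead of $n$. Condition (R2) held by \eqref{eq:late}, since $L\le1$. So (R3) failed, that is, $c_a\ge s_b+p_n$. Hence $c_a+p_b\ge c_b+p_n>\rho$.

The second inequality is \eqref{eq:late} if $\ell=s_b$. Otherwise $\ell+p_b>c_a$ by Lemma~\ref{lem:episode}(a), and \eqref{eq:late} applies again.

If $p=q$, the third inequality is the sum of the first two. If $p=p_a$, then $\ell\ge s_a=c_a-p$, and so $E\ge2(c_a+q)-p>2\rho-p$.
\end{proof}

\begin{lemma}[Busy Period]\label{lem:busy}
After time $1-2p$, and up to and including the pivot, no machine is idle and no job smaller than $p$ starts.
\end{lemma}
\begin{proof}
Suppose that one of these things happens at a moment with time $t>1-2p$. At this moment none of $a,b,n$ is pending or complete. If one of them is running, then it is on the other machine, and its run is useful by Fact~\ref{fact:basic}. This job cannot be $b$ or $n$: their useful runs do not begin before the pivot, and at the pivot the other machine runs $a$. So $b$ and $n$ have not yet arrived.

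Two jobs of size at least $p$ that are released after time $1-2p$ cannot share a machine in the optimal schedule. So $a$ has arrived and is in its useful run. Moreover, $b$ and $n$ are on different machines in the optimal schedule, which therefore finishes all jobs that have arrived so far by time $1-q$.

On the instance made of just these jobs, the algorithm completes $a$ at time $c_a>\rho-q>\rho(1-q)$. This is a smaller counter-example.
\end{proof}

\subsection{Locating the Last Loss: Efficiency Argument}

Consider the last event, up to and including the pivot, that is either a replacement or an arrival that finds an idle machine. Let $t^*\le1$ be its time. From $t^*$ on, one machine does useful work until $c_a$ and the other until $\ell$. The useful runs of $b$ and $n$ come in addition to this work. By \eqref{eq:after},
\begin{equation}\label{eq:eff}
E\le2+\Delta(t^*).
\end{equation}
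If the useful run of some further job begins after the pivot, its size can be added to the left-hand side.

With Lemma~\ref{lem:three}, this gives $\Delta(t^*)>2\gamma-p$. If the event were an arrival at an idle machine, the Balance Lemma would give $t^*>4\gamma-2p>1-2p$. This contradicts Lemma~\ref{lem:busy}.

So the event is a replacement. It is the last one of its episode, because the pivot is a later LPT start. From now on, $o,v,j,s,x,W,L$ refer to this episode. Put
\[
\Lambda=\Delta(s)+W .
\]
Then $\Delta(t^*)=\Delta(x)\le\Lambda$. Together with $\Delta(s)\le s/2$, this gives
\begin{equation}\label{eq:Lambda}
E\le2+\Lambda,\qquad \Lambda>2\gamma-p,\qquad x\ge\Lambda,\qquad x+W\ge2\Lambda .
\end{equation}

\begin{lemma}\label{lem:L}
We have $p_j\ge p$ and $L>2\gamma$.
\end{lemma}
\begin{proof}
Suppose that $p_j<p$, so that $p_v<p$ as well. Lemma~\ref{lem:busy} gives $s\le x\le1-2p$.

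Job $v$ cannot start again before $c_o$, and $c_o>x+W\ge2\Lambda>1-2p$. By Lemma~\ref{lem:busy}, its useful run begins after the pivot. So \eqref{eq:eff} improves to $E+p_v\le2+\Delta(s)+W$. Since $p_v>W$, we get
\[
E<2+\frac s2\le\frac52-p<2\rho-p,
\]
which contradicts Lemma~\ref{lem:three}.

Hence $p_j\ge p$, and $L\ge x+p_j\ge\Lambda+p>2\gamma$.
\end{proof}

\begin{lemma}\label{lem:pivot}
The pivot is the LPT start that follows the completion of $o$. In particular $\ell=c_o$, $a=j$ and $p_b\ge p_v$.
\end{lemma}
\begin{proof}
Job $v$ is pending when $o$ completes, so the job started then has size at least $p_v$. So does $j$. There is no replacement between $x$ and the pivot. If the pivot is a later start, we therefore have
\[
\ell\ge x+p_v>x+W+\gamma L\ge2\Lambda+\gamma L .
\]
Then $E=(c_a+p_n)+\ell+p_b>\rho+2\Lambda+\gamma L+p$. Comparing this with $E\le2+\Lambda$ gives
\[
1-\gamma>(\Lambda+p)+\gamma L>2\gamma+2\gamma^2 ,
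\]
which contradicts \eqref{eq:gamma}.

So the pivot is at $c_o$, when the other machine runs $j$. Job $b$ is either the job started at the pivot or a larger replacer.
\end{proof}

\subsection{Upper Bounding $\sigma(s)$}

Put $\eta=\frac12-q$ and $e=|p_b-p_n|$, so that $p_b+p_n=1-2\eta+e$. Since $a=j$, Lemma~\ref{lem:three} gives $L\ge x+p_j=c_a>\rho-q$. By \eqref{eq:gamma},
\begin{equation}\label{eq:rhoL}
\rho L>\rho^2-\rho q=1+\rho\eta .
\end{equation}

\begin{lemma}\label{lem:upper}
We have $\frac{1-\gamma}2<q<\frac12$ and
\[
\sigma(s)<(1-\gamma)\eta-e<\frac{\gamma(1-\gamma)}2 .
\]
\end{lemma}
\begin{proof}
We bound $E$ from below in two ways. First, by \eqref{eq:late}, Lemma~\ref{lem:episode}(c) and $p_b\ge p_v$,
\[
E=(c_a+p_n)+c_o+p_b>\rho+(x+\gamma L)+(W+\gamma L)\ge\rho+2\Lambda+2\gamma L .
\]
So $\Lambda+2\gamma L<1-\gamma$. Substituting $\Lambda>2\gamma-q$ and $L>\rho-q$ gives
\[
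(1+2\gamma)q>2\gamma^2+5\gamma-1=2\gamma .
\]
By \eqref{eq:gamma}, this says $q>\frac{1-\gamma}2$, that is, $\eta<\frac\gamma2$.

Second, by Lemma~\ref{lem:episode}(b) and \eqref{eq:rhoL},
\[
E=x+(c_o+p_j)+p_b+p_n>s+W+(1+\rho\eta)+(1-2\eta+e).
\]
Comparing this with $E\le2+\Delta(s)+W$ gives $\sigma(s)<(1-\gamma)\eta-e$. Finally $\eta>0$, because $\sigma(s)\ge0$.
\end{proof}

\subsection{Lower Bounding $\sigma(s)$: Bin-Packing Argument}

We now look at how the optimal schedule places the four distinct jobs $o,j,b,n$. Define
\[
I_o=[r_o,s_o],\qquad I_b=[r_b,s],\qquad I_n=[r_n,s].
\]
The last two intervals may be empty.

\begin{lemma}[Long Wait]\label{lem:wait}
For some $i\in\{o,b,n\}$, the interval $I_i$ is longer than $\sigma(s)$.
\end{lemma}
\begin{proof}
There are three cases.

\emph{Job $j$ shares a machine with some $i\in\{b,n\}$.} Since $r_j+p_j+p_i\ge c_a+q>1$, job $i$ comes first. So $r_i+p_i+p_j\le1$. By Lemma~\ref{lem:episode}(b) and \eqref{eq:rhoL}, $s+p_v+p_j>1+\rho\eta$. Also $p_v-p_i\le p_b-p_i\le e$. Hence $s-r_i>\rho\eta-e>\sigma(s)$.

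\emph{Job $j$ shares a machine with $o$.} Job $o$ arrived first, so $r_o+p_o+p_j\le1$. On the other hand $s_o+p_o+p_j>1+\rho\eta$. Hence $s_o-r_o>\rho\eta>\sigma(s)$.

\emph{Jobs $o,b,n$ are all on the other machine.} Let $i$ be the first of them, so that $r_i+p_o+p_b+p_n\le1$. By Lemma~\ref{lem:three} and $\ell=c_o$, we have $s_o+p_o+p_b+p_n>1+\gamma$. Hence $s_o-r_i>\gamma>\sigma(s)$. Since $s\ge s_o$, this suffices for every $i$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:two}]
Take $i$ from Lemma~\ref{lem:wait}. By Fact~\ref{fact:sigma}, the interval $I_i$ is not full. No machine is idle in its interior, because $i$ is then either pending or in a wasted run, and a wasted run is always the younger of two. So $I_i$ overlaps, in positive length, the wasted interval $[s',x']$ of an earlier episode. Let $o',j',L'$ refer to that episode. Note that $r_i<x'$ and $c_{o'}\le s$.

The useful run of $i$ begins after the last replacement of that episode. This is clear for $i\in\{b,n\}$. For $i=o$ we have $s_o>r_o$ and $s_o>s'$, so the run begins with an LPT start later than $s'$, and hence not before $c_{o'}$. So $i$ is pending right after that replacement, and $p_{j'}\ge p_i$.

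If $i\in\{b,n\}$, then the full interval $[x',c_{o'}]$ gives
\[
\sigma(s)>\gamma L'\ge\gamma p_{j'}\ge\gamma q>\frac{\gamma(1-\gamma)}2 .
\]

If $i=o$, then $j'$ is complete by time $s$, because at that time the machines carry $o$ and a wasted run. So $s\ge p_{j'}\ge p_o>\gamma L$. Also $L>\rho-q>\gamma+\frac12>1-\gamma$. The Balance Lemma now gives
\[
\sigma(s)\ge\frac s2>\frac{\gamma(1-\gamma)}2 .
\]

Both cases contradict Lemma~\ref{lem:upper}.
\end{proof}

\section{Reaching $\frac32-\frac1{10m-4}$ on $m$ Machines}\label{sec:many}

In this section only, put $\epsilon=\frac1{10m-4}$, $\gamma=\frac12-\epsilon$ and $\rho=1+\gamma$. We use one earlier result. Let $W_t$ be the total length of the wasted runs within $[0,t]$, and let $W_\infty$ be the total length of all wasted runs.

\begin{lemma}[Leftover Lemma~\cite{HKTWZ18}]\label{lem:leftover}
If no machine is ever idle while a job is pending, then $\Delta(t)\le mt/4+W_t$ for all $t\in[0,1]$.
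\end{lemma}

\paragraph{The Algorithm.}
Let $T$ be the optimal makespan of the jobs that have arrived so far. For $q>0$, the \emph{rivals} of $q$ are the pending jobs of size at least $q$, together with the running jobs that are due to end after time $\rho T-q$. Call $q$ \emph{overloaded} if it has more than $m$ rivals and one of them is smaller than $q$. If $q$ is overloaded, then so is the smallest size $q'\ge q$ of a pending job.

The algorithm follows LPT. When a job $u$ arrives and all machines are busy, $u$ becomes pending. If the size of some pending job is now overloaded, let $q_0$ be the smallest such size. Kill the smallest rival $v$ of $q_0$, and start a largest pending job in its place.

\subsection{Structural Properties}

\begin{lemma}\label{lem:invariant}
After each event has been handled, no $q$ is overloaded. At every kill, $p_v<q_0\le p_u$.
\end{lemma}
\begin{proof}
We use induction on the events. It is enough to check the sizes of pending jobs. For such a size, starting a largest pending job creates no new rival, and neither does an increase in $T$.

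An arrival $u$ adds one rival, of size at least $q$, to each $q\le p_u$. So any $q$ that is overloaded before the kill satisfies $q\le p_u$ and has exactly $m+1$ rivals.

Let $q$ be the size of a job that is pending after the kill. Suppose $q\le p_v$. A rival of $q$ that is smaller than $q$ would have been a rival of $q_0$ smaller than $v$, so there is none. Suppose $q>p_v$. If $q$ is overloaded after the kill, then it was overloaded before, so $q\ge q_0$. But then $v$ was a rival of $q$ and no longer is, which leaves at most $m$ rivals.
\end{proof}

\begin{lemma}\label{lem:kill}
Consider a kill at time $x$, and put $y=\rho T-q_0$. Then
\[
y\ge x+\gamma T,\qquad x+p_v<T,\qquad T\ge2p_v ,
\]
and no machine is idle from the kill until time $y$. Moreover, $W_\infty\le2\epsilon m$.
\end{lemma}
\begin{proof}
The first two inequalities follow from $x+p_u\le T$ and $p_v<q_0\le p_u$. The $m+1$ rivals of $q_0$ all have size at least $p_v$, which gives the third.

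Job $v$ was due to end after $y$, so $p_v>y-x$. Thus no rival, running or pending, can complete by time $y$, and no machine is idle until then.

The killed run has length less than $p_v-\gamma T\le2\epsilon p_v<2\epsilon p_u$. Each arrival causes at most one kill, and the sizes add up to at most $m$.
\end{proof}

\subsection{Efficiency Argument}

\begin{proof}[Proof of Theorem~\ref{thm:many}]
Suppose that a job $n$ completes after time $\rho$. Put $p=p_n$ and $S=\rho-p$. By Lemma~\ref{lem:kill}, no job of size at least $p$ is killed after time $1-p$. So $n$ is pending throughout $(1-p,S]$.

At time $S$, job $n$ and the $m$ running jobs are all rivals of $p$. By Lemma~\ref{lem:invariant}, they all have size at least $p$. Call this set of $m+1$ jobs $Z$. In particular, $p\le\frac12$.

Let $t\le1-p$ be the last time before $S$ at which a machine is idle. The useful work after $t$ exceeds $m(S-t)+p-(W_\infty-W_t)$. So \eqref{eq:after} gives
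\begin{equation}\label{eq:budget}
(m-1)\left(\tfrac12-p\right)+\tfrac12-m\epsilon<\Delta(t)-W_t+W_\infty .
\end{equation}
We claim that
\begin{equation}\label{eq:claim}
\Delta(t)-W_t\le(m-1)\left(\tfrac12-p+2\epsilon\right).
\end{equation}
With $W_\infty\le2\epsilon m$, these two inequalities give $\frac12<(5m-2)\epsilon=\frac12$, a contradiction.

If $t\le1-2p$, then \eqref{eq:claim} follows from Lemma~\ref{lem:leftover}. So assume $t>1-2p$. Let $\lambda$ be the total time in $[0,t]$ during which some machine is idle. Counting from the last time at which all machines were idle, we get $\Delta(t)\le(m-1)\lambda+W_t$. It remains to show that $\lambda\le\frac12-p+2\epsilon$.

We choose a set $R$ of $m+1$ jobs and numbers $x,y,T,\mu$ as follows.
\begin{itemize}
\item If a job of size at least $p$ is killed after $t$, take the first such kill. Let $x,y,T$ be as in Lemma~\ref{lem:kill}, let $R$ be the set of rivals of $q_0$, and let $\mu=p_v$.
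\item Otherwise let $R=Z$, $x=1-p$, $y=S$, $T=1$ and $\mu=p$.
\end{itemize}
In both cases $t\le x\le T-\mu$, \ $y\ge x+\gamma T$ and $T\le1$. The jobs of $R$ have size at least $\mu\ge p$, and they can be scheduled with makespan $T$. In such a schedule two of them share a machine, so some $k\in R$ satisfies
\[
r_k+p_k+\mu\le T .
\]
Then $r_k\le1-2p<t$. So $k$ is running at time $t$, in a run that began at some time $s\le t$. By the choice of $R$, this run is due to end after $y$.

If $k$ was not killed before $s$, then no machine is idle during $[r_k,s]$. We have $s-r_k>y-p_k-r_k\ge x-(1-\gamma)T+\mu$. Hence
\[
\lambda\le x-(s-r_k)<(1-\gamma)T-\mu\le\tfrac12+\epsilon-p .
\]

If $k$ was killed before $s$, then by Lemma~\ref{lem:kill} that kill is followed by a period of length at least $2\gamma p_k$ with no idle machine. This period ends by time $t$. Since $p_k>y-x\ge\gamma T$, we get
\[
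\lambda\le x-2\gamma^2T\le(1-2\gamma^2)T-\mu\le\tfrac12+2\epsilon-p .
\]
This proves \eqref{eq:claim}.
\end{proof}

\paragraph{The Dependence on $m$.}
This algorithm cannot gain more than $\frac1{2m}$ over LPT, as an example in the style of Lee~\cite{Lee91} shows. At time $0$, release jobs of sizes $\frac i{2m}$ for $i=1,\dots,m-1$, and then jobs of sizes $1-\frac i{2m}$ for $i=1,\dots,m$. At time $\frac12$, release one more job of size $\frac12$.

No size is ever overloaded, and every machine is busy until $1-\frac1{2m}$. So the makespan is $\frac32-\frac1{2m}$, while $\opt=1$.

\section{Hardness for Second-Restart Algorithms}\label{sec:lower}

We return to two machines, with $\gamma=\frac{\sqrt{17}-3}4$ and $\rho=1+\gamma$.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Release a job $o$ of size $\gamma$ at time $0$, and let $S$ be the time at which the algorithm starts it. If $S\ge\gamma^2$, the ratio is already at least $\rho$. So assume $S<\gamma^2$. Job $o$ is older than any other run, so it is never killed, and it completes at time $S+\gamma$. Put
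\[
z=\frac12-\frac{2S}{1-\gamma},\qquad T=\gamma+z,\qquad x=S+\gamma-\gamma T .
\]
Using \eqref{eq:gamma}, one checks that $z>\gamma$, that $S<x<\gamma$, and that $\rho T=2S+2z$.

As soon as $o$ starts, release a job $v$ of size $z$. At time $x$, release a job $j$ of size
\[
p_j=T-x=\rho T-S-\gamma=S+2z-\gamma>z .
\]
These three jobs can be scheduled with makespan $T$, by running $o$ and $v$ on one machine and $j$ on the other. Job $j$ cannot complete before time $T>S+\gamma$.
\begin{enumerate}
\item Suppose that $j$ is not running just before time $S+\gamma$. Release nothing more. The useful run of $j$ begins at $S+\gamma$ or later, so the makespan is at least $S+\gamma+p_j=\rho T$.

\item Suppose that $j$ is running just before time $S+\gamma$. Then $v$ is pending at that point, so it cannot complete before $S+\gamma+z\ge T$. Release a job $u$ of size $z$ at time $S+z$. It cannot complete before $T$ either. Two of $j,v,u$ complete on the same machine, so the makespan is at least $T+z=\gamma+2z$.

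Running $o,j$ on one machine and $v,u$ on the other gives makespan $S+2z$. The ratio is at least $\rho$, because
\[
(\gamma+2z)-\rho(S+2z)=S\left(\frac{4\gamma}{1-\gamma}-\rho\right)\ge0 .\qedhere
\]
\end{enumerate}
\end{proof}

Any further improvement on two machines must therefore sometimes kill a job that is the older one, or the only one running.

\begin{thebibliography}{9}

\bibitem{CV97}
B.~Chen and A.~P.~A. Vestjens.
Scheduling on identical machines: How good is LPT in an on-line setting?
\emph{Operations Research Letters}, 21(4):165--169, 1997.

\bibitem{FCNY10}
R.~Fu, T.~C.~E. Cheng, C.~T. Ng and J.~Yuan.
Online scheduling on two parallel-batching machines with limited restarts to minimize the makespan.
\emph{Information Processing Letters}, 110(11):444--450, 2010.

\bibitem{HKTWZ18}
Z.~Huang, N.~Kang, Z.~G. Tang, X.~Wu and Y.~Zhang.
Online makespan minimization: The power of restart.
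In \emph{APPROX/RANDOM 2018}, LIPIcs 116, 14:1--14:19. arXiv:1806.02207.

\bibitem{Lee91}
C.-Y. Lee.
Parallel machines scheduling with nonsimultaneous machine available time.
\emph{Discrete Applied Mathematics}, 30(1):53--61, 1991.

\bibitem{LZ16}
S.~Li and Y.~Zhang.
On-line scheduling on parallel machines to minimize the makespan.
\emph{Journal of Systems Science and Complexity}, 29, 2016.

\bibitem{NS01}
J.~Noga and S.~S. Seiden.
An optimal online algorithm for scheduling two machines with release times.
\emph{Theoretical Computer Science}, 268(1):133--143, 2001.

\bibitem{WYZ23}
Z.~Wang, Z.~Ying and Y.~Zhang.
Online makespan minimization: Beat LPT by dynamic locking.
arXiv:2311.11195, 2023.

\end{thebibliography}

\end{document}
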